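\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A virial proof of effective threshold dynamics]{A virial proof of effective threshold dynamics for the cubic Klein-Gordon equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions of the focusing cubic Klein-Gordon equation on $\R^{1+3}$ whose data lie a distance $a$ below the center stable manifold of the ground state $Q$. G\'omez and Krieger showed that their $L^3_tL^6_x$ norm equals an explicit multiple of $\log^{1/3}(1/a)$, up to an effectively bounded error. We give a short proof of this theorem, and show that the error tends to zero with $a$. The proof rests on one weighted virial functional, which is monotone once the solution has left $Q$. Monotonicity both prevents a return to $Q$ and bounds the scattering norm. Induction on energy, the one-pass theorem and compactness arguments are not needed.
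\end{abstract}

\maketitle

\section{Introduction}

We are concerned with real-valued, radial solutions of
\begin{equation}\label{eq:NLKG}
(\Box+1)u=u^3,\qquad \Box=\partial_t^2-\Delta,\qquad (t,x)\in\R^{1+3}.
\end{equation}
We write $u[t]=(u(t),u_t(t))$ and work in $\HH=H^1_{\mathrm{rad}}\times L^2_{\mathrm{rad}}$, where the energy
\[
E(u[t])=\frac12\|u_t\|_2^2+J(u),\qquad J(u)=\frac12\|\nabla u\|_2^2+\frac12\|u\|_2^2-\frac14\|u\|_4^4,
\]
is conserved. The equation is locally well-posed in $\HH$, and a solution can be continued for as long as it stays bounded in $\HH$. If a forward global solution belongs to $L^3_t([0,\infty);L^6_x)$, then $u^3\in L^1_tL^2_x$. By Duhamel's formula $u$ then \emph{scatters to zero}, meaning that it approaches a free Klein-Gordon wave in $\HH$. See \cite[Chapter~2]{NSbook} for these facts.

Let $Q$ be the ground state, the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ \cite{Strauss,Coffman}. For energies below $J(Q)$, the sign of
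\[
K_2(u)=\|\nabla u\|_2^2-\frac34\|u\|_4^4
\]
decides between blow-up and scattering, by the work of Payne and Sattinger \cite{PS} and of Ibrahim, Masmoudi and Nakanishi \cite{IMN}. Nakanishi and Schlag \cite{NS,NSbook} went slightly above this level. They constructed a codimension one \emph{center stable manifold} $\MM$ through $(Q,0)$, consisting of data that scatter to $Q$ in forward time. Nearby data blow up on one side of $\MM$, and scatter to zero on the other.

The scattering proofs in these works use concentration-compactness, and give no bound on the scattering norm. G\'omez and Krieger \cite{GK} recently obtained an effective bound near $\MM$. They combine an energy channel, pointwise decay by vector fields, and a decoupling argument into an induction on energy. To pass above $J(Q)$ they invoke the one-pass theorem of \cite{NS}, and they make the accompanying variational constants effective by a finite-dimensional search. Our purpose is to prove their theorem without any of these steps.

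The statement involves the linearized operator $L_+=-\Delta+1-3Q^2$. It has exactly one negative eigenvalue $-k^2$, $k>0$, with a positive radial eigenfunction $\rho$ normalized by $\|\rho\|_2=1$. Both $Q$ and $\rho$ are smooth and decay exponentially, together with their derivatives.

\begin{theorem}\label{thm:main}
There are effectively computable constants $\eta_1\in(0,e^{-1})$ and $C>0$ such that the following holds. Let $u[0]\in\MM\cap B_{\eta_1}(Q,0)$ and $0<a<\eta_1$, and let $\phi$ solve \eqref{eq:NLKG} with
\[
\phi[0]=u[0]-(a\rho,0).
\]
Then $\phi$ is global in forward time, scatters to zero, and satisfies
\begin{equation}\label{eq:main}
\left|\,\|\phi\|_{L^3_t([0,\infty);L^6_x)}-\frac{\|Q\|_6}{k^{1/3}}\log^{\frac13}\Big(\frac1a\Big)\right|\le C\log^{-\frac16}\Big(\frac1a\Big).
\end{equation}
In particular, $\log^{-1/3}(1/a)\,\|\phi\|_{L^3_t([0,\infty);L^6_x)}\to k^{-1/3}\|Q\|_6$ as $a\to0_+$.
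\end{theorem}

\begin{remark}
The main theorem of \cite{GK} places the difference in \eqref{eq:main} in an interval $[-d_*,C_*]$ with effective endpoints, where $d_*\to0$ as $\eta_1\to0$. Theorem~\ref{thm:main} gives this with $d_*=C_*=C\log^{-1/6}(1/\eta_1)$, since $\eta_1$ may be decreased without changing $C$. Logarithmic asymptotics below the ground state energy were found by Duyckaerts and Merle \cite{DuM} for energy-critical equations, and by Ma \cite{Ma} for the subcritical Schr\"odinger equation. Those results use compactness.
\end{remark}

\begin{remark}
Every constant below is an explicit expression in $k$, in integrals and norms of $Q$ and $\rho$, in the constants of the Sobolev and free Strichartz inequalities, and in the constant $C_0$ of Theorem~\ref{thm:manifold}. The last one comes from the contraction argument that constructs $\MM$, and is an input in \cite{GK} as well. This is what we mean by \emph{effective}. We do not compute numerical values.
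\end{remark}

The proof has two stages. In Sections~\ref{sec:side}--\ref{sec:keyproof} we study a virial functional $V_R$, localized at a scale $R$. We measure the distance to the threshold by the defect $\delta$ in the inequality $\|u\|_2\|\nabla u\|_2\le\|Q\|_2\|\nabla Q\|_2$. For $R\sim\delta^{-1/2}$, the functional $V_R$ increases as long as the defect is at least $\delta$. If the defect ever fell to $\delta$, energy conservation would force $\|u_t\|_2\lesssim\delta$, and hence $|V_R|\lesssim\delta^{1/2}$. So this cannot happen once $V_R\gg\delta^{1/2}$. The total increase of $V_R$ then controls the scattering norm. In Section~\ref{sec:manifold} we follow $\phi$ until it is at a small, fixed distance from $Q$, and check that the first stage applies from then on.

Several ingredients are borrowed. The idea of excluding a return to $Q$ by a virial identity is due to Nakanishi and Schlag \cite{NS}. Closest to our argument is their work on the Schr\"odinger equation \cite{NSnls}, which adapts the saturated virial weights of Ogawa and Tsutsumi \cite{OT} and controls the errors by radial Sobolev inequalities. The form of the identity in Lemma~\ref{lem:identity} follows Kowalczyk, Martel and Mu\~noz \cite{KMM}. Dodson and Murphy \cite{DoM} proved scattering by applying the sharp Gagliardo-Nirenberg inequality to a localized solution in a virial estimate, and Guo and Shen \cite{GS1,GS2} carried this over to Klein-Gordon equations. The product $\|u\|_2\|\nabla u\|_2$ and its defect appear in \cite{HR,DR}, and Lemma~\ref{lem:ejection} is a standard invariant cone argument, cf.\ \cite{BJ,DuM}. What we add is a weight whose errors are both of size $R^{-2}$ and absorbable into the main term, and the barrier argument that this permits. As a result, we never need to know that a function with small defect is close to $\pm Q$.

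\section{Solutions on the scattering side of the ground state}\label{sec:side}

Throughout, $r=|x|$ and $\ip{\cdot}{\cdot}$ is the inner product of $L^2(\R^3)$. The constants in $\lesssim$, $O(\cdot)$ and $C$ are effective. Unless stated otherwise, they do not depend on the solution or on the parameters $\delta,R,\theta,a$.

Set $m=\|Q\|_2^2$. The Pohozaev identities give $\|\nabla Q\|_2^2=3m$, $\|Q\|_4^4=4m$ and $J(Q)=m$. Define
\[
y(f)=\frac{\|f\|_2\|\nabla f\|_2}{\|Q\|_2\|\nabla Q\|_2}=\frac{\|f\|_2\|\nabla f\|_2}{\sqrt3\,m}.
\]
By Weinstein's theorem \cite{Weinstein}, $Q$ optimizes the inequality $\|f\|_4^4\le C\|f\|_2\|\nabla f\|_2^3$. In our notation this reads
\begin{equation}\label{eq:GN}
\|f\|_4^4\le\frac43\,y(f)\|\nabla f\|_2^2,\qquad\text{that is,}\qquad K_2(f)\ge\big(1-y(f)\big)\|\nabla f\|_2^2 .
\end{equation}
We also use the Sobolev inequality $\|f\|_6\lesssim\|\nabla f\|_2$, Hardy's inequality $\|f/r\|_2\le2\|\nabla f\|_2$, and the radial bounds \cite{Strauss}
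\begin{equation}\label{eq:radial}
r^2f(r)^2\lesssim\|f\|_2\|\nabla f\|_2,\qquad r f(r)^2\lesssim\|\nabla f\|_2^2 .
\end{equation}
The latter follow by applying Cauchy-Schwarz to $f(r)^2=-2\int_r^\infty ff'$ and to $f(r)=-\int_r^\infty f'$. Finally, we need the endpoint Strichartz estimate for the free equation \cite[Lemma~2.46]{NSbook}: for every interval $I$ and $t_0\in I$,
\begin{equation}\label{eq:Strichartz}
\|u\|_{L^2_t(I;L^6_x)}\lesssim\|u[t_0]\|_{\HH}+\|(\Box+1)u\|_{L^1_t(I;L^2_x)} .
\end{equation}

For $R\ge1$ we introduce the weights
\[
\chi(r)=\Big(1+\frac{r^2}{R^2}\Big)^{-\frac12},\qquad \psi(r)=R\arctan\frac rR,\qquad \psi'=\chi^2,
\]
and set
\[
\Lambda_Rf=\psi\,\partial_rf+\frac12\Big(\psi'+\frac{2\psi}{r}\Big)f,\qquad V_R(f,g)=-\ip{g}{\Lambda_Rf}.
\]
Since $\psi'+2\psi/r$ is the divergence of $\psi\,x/r$, the operator $\Lambda_R$ is skew-symmetric. From $0\le\psi\le\min(r,\pi R/2)$ and $0\le\psi'\le1$ we get
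\begin{equation}\label{eq:LambdaBound}
\|\Lambda_Rf\|_2\le3R\|f\|_{H^1}.
\end{equation}

The following proposition is the main step. It allows energies above $J(Q)$.

\begin{proposition}\label{prop:key}
There are effective constants $C_1\ge1$ and $C_2>0$ with the following property. Let $0<\delta\le1$ and $R=C_1\delta^{-1/2}$, and let $u$ be a radial solution of \eqref{eq:NLKG} such that
\begin{equation}\label{eq:hyp}
E(u[0])\le(1+\delta^2)m,\qquad y(u(0))<1-\delta,\qquad V_R(u[0])>C_2\,\delta^{\frac12}.
\end{equation}
Then $u$ is global in forward time, scatters to zero, and
\[
\|u\|_{L^3_t([0,\infty);L^6_x)}^3\lesssim\delta^{-\frac32}.
\]
\end{proposition}

All the variational information that we need is contained in \eqref{eq:GN} and in the next lemma.

\begin{lemma}\label{lem:energy}
Let $(f,g)\in\HH$ satisfy $E(f,g)\le2m$ and $y(f)\le1$. Then
\begin{equation}\label{eq:apriori}
\|f\|_2^2\le4m,\qquad\|(f,g)\|_{\HH}^2\le12m,
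\end{equation}
and
\begin{equation}\label{eq:kinetic}
\frac12\|g\|_2^2\le E(f,g)-m+3m\big(1-y(f)\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $y=y(f)$. By \eqref{eq:GN},
\[
J(f)\ge\frac12\|f\|_2^2+\frac{3-2y}{6}\|\nabla f\|_2^2 .
\]
Since $3-2y\ge1$, this gives \eqref{eq:apriori}. By the arithmetic-geometric mean inequality, it also gives $J(f)\ge m\sqrt{p}$, where
\[
p=y^2(3-2y)=1-(1-y)^2(1+2y)\in[0,1].
\]
Now $\sqrt p\ge p\ge1-3(1-y)^2$, and \eqref{eq:kinetic} follows.
\end{proof}

\section{A monotone virial functional}\label{sec:virial}

We first express the derivative of $V_R$ in terms of the weighted solution $\chi u$.

\begin{lemma}\label{lem:identity}
Every radial energy class solution of \eqref{eq:NLKG} satisfies
\begin{equation}\label{eq:identity}
\frac{d}{dt}V_R(u[t])=K_2(\chi u)-\int_{\R^3}W_1\,(\chi u)^2\,dx-\int_{\R^3}W_2\,u^4\,dx,
\end{equation}
where
\[
W_1=\frac{R^2-r^2}{2(R^2+r^2)^2},\qquad W_2=\frac14\Big(\chi^2+\frac{2\psi}{r}\Big)-\frac34\chi^4 .
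\]
These weights obey the upper bounds
\begin{equation}\label{eq:weights}
W_1\le\min\Big(\frac1{2R^2},\frac1{16r^2}\Big),\qquad W_2\le\min\Big(\frac{3r^2}{2R^2},\frac{3r\chi^2}{R}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Both $V_R$ and the right-hand side of \eqref{eq:identity} are continuous on $\HH$. By approximation of the data, we may therefore assume that $u[t]\in H^2\times H^1$. The skew-symmetry of $\Lambda_R$ then gives
\[
\frac{d}{dt}V_R(u[t])=-\ip{\Delta u}{\Lambda_Ru}-\ip{u^3}{\Lambda_Ru}.
\]
Put $h=ru$, so that $r\Delta u=h''$ and $r\Lambda_Ru=\psi h'+\frac12\psi'h$. We integrate by parts in $r$. There are no boundary terms, as $h(0)=\psi(0)=0$, and we find
\begin{align*}
-\ip{\Delta u}{\Lambda_Ru}&=4\pi\int_0^\infty\Big(\psi'(h')^2-\frac14\psi'''h^2\Big)dr,\\
\|\nabla(\chi u)\|_2^2=4\pi\int_0^\infty\big((\chi h)'\big)^2dr&=4\pi\int_0^\infty\Big(\chi^2(h')^2-\chi\chi''h^2\Big)dr .
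\end{align*}
Since $\psi'=\chi^2$, we have $\chi\chi''-\frac14\psi'''=\frac12\chi^2(\log\chi)''=-\chi^2W_1$. Hence
\[
-\ip{\Delta u}{\Lambda_Ru}=\|\nabla(\chi u)\|_2^2-\int W_1(\chi u)^2\,dx .
\]
One more integration by parts gives
\[
\ip{u^3}{\Lambda_Ru}=\frac14\int\Big(\psi'+\frac{2\psi}r\Big)u^4\,dx=\frac34\|\chi u\|_4^4+\int W_2u^4\,dx,
\]
which proves \eqref{eq:identity}.

The first bound on $W_1$ is clear, and the second is equivalent to $(R^2-3r^2)^2\ge0$. For $W_2$, let $\sigma=r/R$. We have $\chi^2\le\psi/r\le\min(1,\frac{\pi}{2\sigma})$ and $1-\chi^4\le2\sigma^2$. Thus
\[
W_2\le\frac34\Big(\frac\psi r-\chi^4\Big)\le\frac32\min\Big(\sigma^2,\frac1\sigma\Big)\le\frac{3\sigma}{1+\sigma^2}=3\sigma\chi^2. \qedhere
\]
\end{proof}

Each error term in \eqref{eq:identity} thus has two bounds. One is useful when $\nabla(\chi u)$ is small, and the other when it is not.

\begin{lemma}\label{lem:monotone}
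There is an effective constant $C_1\ge1$ such that the following holds. Let $0<\delta\le1$ and $R=C_1\delta^{-1/2}$, and let $u$ be a radial solution with $E(u[0])\le2m$. Then at every time at which $y(u(t))\le1-\delta$,
\begin{equation}\label{eq:monotone}
\frac{d}{dt}V_R(u[t])\ge\frac\delta4\,\|\nabla(\chi u)\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $D=\|\nabla(\chi u)\|_2^2$, and recall the bounds \eqref{eq:apriori}. By \eqref{eq:weights} and Hardy's inequality,
\[
\int W_1(\chi u)^2\,dx\le\min\Big(\frac{2m}{R^2},\frac D4\Big).
\]
By \eqref{eq:radial} we have $r^2u^2\lesssim1$ and $r(\chi u)^2\lesssim D$, so \eqref{eq:weights} also gives
\[
\int W_2u^4\,dx\lesssim\min\Big(\frac1{R^2},\frac DR\Big)\|u\|_2^2\lesssim\min\Big(\frac1{R^2},\frac DR\Big).
\]
Finally, $K_2(\chi u)\ge(1-y(\chi u))D$ by \eqref{eq:GN}. We distinguish two cases.

\smallskip
\emph{(i): $y(\chi u)\le1/4$.} We use the second entry of each minimum. If $C_1$ is large, then
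\[
\frac d{dt}V_R\ge\Big(\frac34-\frac14-\frac CR\Big)D\ge\frac D4 .
\]

\emph{(ii): $y(\chi u)>1/4$.} Since $\|\chi u\|_2^2\le4m$, we now have $D>3m/64$. By the first entry of each minimum, both errors are at most $CR^{-2}D$. For the main term we use $\Delta\chi=-3R^{-2}\chi^5$, which gives
\[
D=\int\big(\chi^2|\nabla u|^2-\chi\Delta\chi\,u^2\big)dx\le\|\nabla u\|_2^2+\frac3{R^2}\|u\|_2^2 .
\]
Therefore $y(\chi u)^2\le y(u)^2+16R^{-2}\le1-\delta+16R^{-2}$. As $1-y\ge\frac12(1-y^2)$ for all real $y$, we conclude that
\[
\frac d{dt}V_R\ge\Big(\frac\delta2-\frac C{R^2}\Big)D=\Big(\frac12-\frac C{C_1^2}\Big)\delta D\ge\frac\delta4D,
\]
again if $C_1$ is large.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:keyproof}

We begin by converting \eqref{eq:monotone} into a bound on the scattering norm.

\begin{lemma}\label{lem:scattering}
Let $0<\delta\le1$, and let $u$ be a radial solution with $E(u[0])\le2m$. Assume that $y(u(t))\le1-\delta$ throughout the forward lifespan of $u$. Then $u$ is global in forward time, scatters to zero, and $\|u\|_{L^3_t([0,\infty);L^6_x)}^3\lesssim\delta^{-3/2}$.
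\end{lemma}

\begin{proof}
The solution is global by \eqref{eq:apriori}. Let $R=C_1\delta^{-1/2}$. By \eqref{eq:LambdaBound} and \eqref{eq:apriori} we have $|V_R(u[t])|\lesssim R$, so integrating \eqref{eq:monotone} gives
\[
\int_0^\infty\|\nabla(\chi u)\|_2^2\,dt\lesssim\frac R\delta\lesssim\delta^{-\frac32}.
\]
To remove the weight, note that $\chi^{-4}\le2(1+r^4)$ and $r^4u^4\lesssim1$, whence $\int\chi^{-4}u^6\,dx\lesssim\|u\|_6^6+\|u\|_2^2\lesssim1$. H\"older's inequality, applied to $u^6=(\chi^6u^6)^{2/5}(\chi^{-4}u^6)^{3/5}$, yields
\[
\|u\|_6^5\le\|\chi u\|_6^2\Big(\int\chi^{-4}u^6\,dx\Big)^{\frac12}\lesssim\|\nabla(\chi u)\|_2^2 .
\]
Thus $n(t)=\|u(t)\|_6$ satisfies $\int_0^\infty n^5\,dt\lesssim\delta^{-3/2}$.

Let $I\subset[0,\infty)$ be any interval with $\int_In^3\,dt=1$. Then $\|u^3\|_{L^1_t(I;L^2_x)}=1$, so \eqref{eq:Strichartz} and \eqref{eq:apriori} give $\int_In^2\,dt\le C$. By H\"older's inequality,
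\[
1=\Big(\int_In^3\,dt\Big)^3\le\Big(\int_In^2\,dt\Big)^2\int_In^5\,dt\le C^2\int_In^5\,dt .
\]
Any family of non-overlapping intervals of this kind therefore has at most $C^2\int_0^\infty n^5\,dt$ members. Hence
\[
\int_0^\infty n^3\,dt\le1+C^2\int_0^\infty n^5\,dt\lesssim\delta^{-\frac32},
\]
and scattering follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $C_1$ from Lemma~\ref{lem:monotone}, and let $C_2=30mC_1$. By Lemma~\ref{lem:scattering}, it is enough to show that $y(u(t))<1-\delta$ throughout the forward lifespan. Suppose not, and let $t_1>0$ be the first time with $y(u(t_1))=1-\delta$. By Lemma~\ref{lem:monotone}, $V_R$ is nondecreasing on $[0,t_1]$, so $V_R(u[t_1])>C_2\delta^{1/2}$. On the other hand, \eqref{eq:kinetic} and the energy bound in \eqref{eq:hyp} give $\|u_t(t_1)\|_2^2\le8m\delta^2$. By \eqref{eq:LambdaBound} and \eqref{eq:apriori},
\[
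V_R(u[t_1])\le3R\,\sqrt{12m}\,\sqrt{8m}\;\delta\le30mC_1\delta^{\frac12}=C_2\delta^{\frac12}.
\]
This is a contradiction.
\end{proof}

Below the ground state energy no barrier is needed, and we obtain a polynomial bound. It replaces the recursion in \cite{GK}, each step of which costs a triple exponential. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:below}
Let $0<\varepsilon<J(Q)$, and let $u$ be a radial solution with $E(u[0])\le J(Q)-\varepsilon$ and $K_2(u(0))\ge0$. Then $\|u\|_{L^3_t(\R;L^6_x)}\lesssim\varepsilon^{-1/4}$.
\end{corollary}

\begin{proof}
At $t=0$ we have $m\,y(u)\le\frac12\|u\|_2^2+\frac16\|\nabla u\|_2^2=J(u)-\frac13K_2(u)<m$, so $y(u(0))<1$. Whenever $y(u(t))\le1$, \eqref{eq:kinetic} forces $y(u(t))\le1-\delta$ with $\delta=(\varepsilon/3m)^{1/2}$. By continuity this holds on the whole lifespan. Apply Lemma~\ref{lem:scattering} in both time directions.
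\end{proof}

\section{Near the center stable manifold}\label{sec:manifold}

We quote two facts. The first is the gap property, proved by Costin, Huang and Schlag \cite{CHS}: on radial functions, $L_+$ has no eigenvalue in $(0,1]$ and no resonance at $1$. Moreover, $-k^2$ is its only radial eigenvalue in $(-\infty,0]$ \cite[Lemma~2.3]{NS}. Hence $\ip{L_+\gamma}{\gamma}\ge\|\gamma\|_2^2$ for radial $\gamma\perp\rho$, and consequently
\begin{equation}\label{eq:coercive}
\|\gamma\|_{H^1}^2\le\big(1+3\|Q\|_\infty^2\big)\ip{L_+\gamma}{\gamma},\qquad\gamma\in H^1_{\mathrm{rad}},\quad\gamma\perp\rho .
\end{equation}
The second is the estimate that comes with the construction of $\MM$. It is all that we use about this manifold.

\begin{theorem}[{\cite[Proposition~3.1 and its proof]{NS}; see also \cite[Theorem~3.22]{NSbook}}]\label{thm:manifold}
There is a constant $C_0$ such that every $u[0]\in\MM$ gives rise to a forward global solution $u=Q+v$ of \eqref{eq:NLKG} with
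\begin{equation}\label{eq:manifold}
\sup_{t\ge0}\|v[t]\|_{\HH}+\|v\|_{L^2_t([0,\infty);L^6_x)}\le C_0\|v[0]\|_{\HH}.
\end{equation}
\end{theorem}

We now follow $\phi$ until its unstable component reaches a size $\theta$.

\begin{lemma}\label{lem:ejection}
Let $0<\theta\le1/2$ be smaller than an effective constant. Let $u[0]\in\MM\cap B_{\theta^4}(Q,0)$ and $0<a<\theta^4$, and let $\phi[0]=u[0]-(a\rho,0)$. Then there is $T>0$ such that $\phi$ exists on $[0,T]$,
\begin{equation}\label{eq:exit}
\big\|\phi[T]-(Q,0)+\theta(\rho,k\rho)\big\|_{\HH}\lesssim\theta^2,
\end{equation}
and
\begin{equation}\label{eq:before}
\left|\int_0^T\|\phi\|_6^3\,dt-\frac{\|Q\|_6^3}{k}\log\frac{2\theta}a\right|\lesssim\log^{\frac12}\Big(\frac1a\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $u=Q+v$ and $w=\phi-u$. Then $w[0]=(-a\rho,0)$ and
\[
w_{tt}+L_+w=F,\qquad F=\big(\phi^2+\phi u+u^2-3Q^2\big)w .
\]
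Let $\zeta=\ip w\rho$ and $\gamma=w-\zeta\rho$, and define the unstable and stable coordinates
\[
z=-\frac12\Big(\zeta+\frac{\zeta'}k\Big),\qquad s=-\frac12\Big(\zeta-\frac{\zeta'}k\Big).
\]
Then $w[t]=-z(\rho,k\rho)-s(\rho,-k\rho)+\gamma[t]$, and
\[
z'=kz-\frac{\ip F\rho}{2k},\qquad s'=-ks+\frac{\ip F\rho}{2k},\qquad\gamma_{tt}+L_+\gamma=F-\ip F\rho\rho,
\]
with $z(0)=s(0)=a/2$ and $\gamma[0]=0$. We measure everything except $z$ by
\[
q=|s|+\big(\|\gamma_t\|_2^2+\ip{L_+\gamma}\gamma\big)^{\frac12}.
\]
From \eqref{eq:coercive}, the equation for $s$ and the energy inequality for $\gamma$, we obtain
\begin{equation}\label{eq:q}
\|w[t]+z(t)(\rho,k\rho)\|_{\HH}\lesssim q(t),\qquad q(t)\le\frac a2+C\int_0^t\|F\|_2\,d\tau .
\end{equation}

Let $[0,T)$ be the maximal interval on which $\phi$ exists and $q<2z<2\theta$. It is nonempty, since $q(0)=z(0)=a/2$. On this interval $\|w[t]\|_{\HH}\lesssim z$ by \eqref{eq:q}, while $\|v\|_6\lesssim\theta^4$ by \eqref{eq:manifold}. H\"older's inequality gives $\|F\|_2\lesssim(\|v\|_6+z)z\lesssim\theta z$, and so
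\begin{equation}\label{eq:rate}
\Big|\frac{z'}z-k\Big|\lesssim\|v\|_6+z\lesssim\theta .
\end{equation}
For small $\theta$ it follows that $z'\ge kz/2$. Therefore
\[
z(t)\ge\frac a2e^{kt/2},\qquad\int_0^tz\,d\tau\le\frac2kz(t),\qquad q(t)\le\frac a2+C\theta z(t)\le\frac32z(t).
\]
The first inequality shows that $T\le\frac2k\log\frac1a$. As $\phi$ is bounded in $\HH$ on $[0,T)$, it continues past $T$. By the third inequality, the condition $q<2z$ still holds at $T$, so we must have $z(T)=\theta$. Then $q(T)\lesssim\theta^2$, and \eqref{eq:exit} follows from \eqref{eq:q} and \eqref{eq:manifold}.

For \eqref{eq:before}, observe that \eqref{eq:manifold} and Cauchy-Schwarz give
\[
B:=\int_0^T\big(\|v\|_6+z\big)\,dt\lesssim T^{\frac12}+\theta\lesssim\log^{\frac12}\Big(\frac1a\Big).
\]
Integrating \eqref{eq:rate} yields $|\log(2\theta/a)-kT|\lesssim B$. Integrating the bound $\big|\|\phi\|_6^3-\|Q\|_6^3\big|\lesssim\|v\|_6+z$ yields $\big|\int_0^T\|\phi\|_6^3\,dt-T\|Q\|_6^3\big|\lesssim B$. Together these prove \eqref{eq:before}.
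\end{proof}

At time $T$, both the defect $1-y$ and the virial functional are positive and of size $\theta$. This is more than Proposition~\ref{prop:key} requires.

\begin{lemma}\label{lem:entry}
In the setting of Lemma~\ref{lem:ejection}, if $\theta$ is smaller than an effective constant, then $\phi[T]$ satisfies \eqref{eq:hyp} with $\delta=\theta^3$ and $R=C_1\theta^{-3/2}$.
\end{lemma}

\begin{proof}
Let $b=\ip{2Q+Q^3}\rho$, which is positive since $Q,\rho>0$. By \eqref{eq:exit} we can write
\[
\phi[T]=(Q+h,\,-k\theta\rho+g),\qquad\|h+\theta\rho\|_{H^1}+\|g\|_2\lesssim\theta^2 .
\]

\emph{The energy.} The point $(Q,0)$ is critical for $E$, and $\|\phi[0]-(Q,0)\|_{\HH}\lesssim\theta^4$. So $E(\phi[T])=E(\phi[0])\le m+C\theta^8\le(1+\theta^6)m$.

\smallskip
\emph{The defect.} Expanding $y$ at $Q$ and using $-\Delta Q=Q^3-Q$, we get
\[
y(Q+h)=1+\frac{\ip Qh}m+\frac{\ip{-\Delta Q}h}{3m}+O(\theta^2)=1-\frac{b\,\theta}{3m}+O(\theta^2)<1-\theta^3 .
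\]

\emph{The virial functional.} Let $\Lambda=x\cdot\nabla+\frac32$. We have $L_+Q=-2Q^3$, and differentiating the equation for $\alpha Q(\alpha x)$ at $\alpha=1$ gives $L_+(Q+x\cdot\nabla Q)=-2Q$. Hence $L_+\Lambda Q=-2Q-Q^3$, and pairing with $\rho$ shows that $\ip\rho{\Lambda Q}=b/k^2$. Next, the inequalities
\[
0\le r-\psi\le\frac{r^3}{3R^2},\qquad0\le3-\psi'-\frac{2\psi}r\le\frac{2r^2}{R^2}
\]
and exponential decay imply that $\|\Lambda_Rf-\Lambda f\|_2\lesssim R^{-2}$ for $f=Q$ and $f=\rho$. In particular, $\|\Lambda_RQ\|_2+\|\Lambda_R\rho\|_2\lesssim1$. By skew-symmetry and \eqref{eq:LambdaBound},
\begin{align*}
V_R(\phi[T])&=k\theta\ip\rho{\Lambda_RQ}-k\theta\ip{\Lambda_R\rho}h-\ip g{\Lambda_RQ}-\ip g{\Lambda_Rh}\\
&=\frac{b\,\theta}k+O\big(\theta R^{-2}+\theta^2+R\theta^3\big)=\frac{b\,\theta}k+O\big(\theta^{\frac32}\big).
\end{align*}
For small $\theta$ this exceeds $C_2\theta^{3/2}=C_2\delta^{1/2}$.
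\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an effective $\theta\le1/2$ for which Lemmas~\ref{lem:ejection} and~\ref{lem:entry} hold, and set $\eta_1=\theta^4$. From now on constants may depend on this fixed $\theta$. By Lemma~\ref{lem:entry}, Proposition~\ref{prop:key} applies to $\phi(T+\cdot)$. Thus $\phi$ is global in forward time, scatters to zero, and
\[
\int_T^\infty\|\phi\|_6^3\,dt\lesssim\theta^{-\frac92}\lesssim1 .
\]
Let $\ell=\log(1/a)\ge1$, and put $N=\|\phi\|_{L^3_t([0,\infty);L^6_x)}$ and $N_0=\|Q\|_6(\ell/k)^{1/3}$. Adding the last estimate to \eqref{eq:before} gives $|N^3-N_0^3|\lesssim\ell^{1/2}$. Therefore
\[
|N-N_0|=\frac{|N^3-N_0^3|}{N^2+NN_0+N_0^2}\lesssim\frac{\ell^{1/2}}{\ell^{2/3}}=\ell^{-\frac16},
\]
which is \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{KMM}
\small

\bibitem[BJ]{BJ} P. W. Bates and C. K. R. T. Jones. Invariant manifolds for semilinear partial differential equations. Dynamics Reported \textbf{2} (1989), 1--38.

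\bibitem[Co]{Coffman} C. V. Coffman. Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions. Arch. Rational Mech. Anal. \textbf{46} (1972), 81--95.

\bibitem[CHS]{CHS} O. Costin, M. Huang and W. Schlag. On the spectral properties of $L_\pm$ in three dimensions. Nonlinearity \textbf{25} (2012), 125--164.

\bibitem[DoM]{DoM} B. Dodson and J. Murphy. A new proof of scattering below the ground state for the 3d radial focusing cubic NLS. Proc. Amer. Math. Soc. \textbf{145} (2017), 4859--4867.

\bibitem[DuM]{DuM} T. Duyckaerts and F. Merle. Scattering norm estimate near the threshold for energy-critical focusing semilinear wave equation. Indiana Univ. Math. J. \textbf{58} (2009). arXiv:0807.2916.

\bibitem[DR]{DR} T. Duyckaerts and S. Roudenko. Threshold solutions for the focusing 3D cubic Schr\"odinger equation. Rev. Mat. Iberoam. \textbf{26} (2010), 1--56.

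\bibitem[GK]{GK} J. G\'omez and J. Krieger. Effective threshold dynamics for the cubic nonlinear Klein-Gordon equation in three dimensions. arXiv:2610.41718 (2026).

\bibitem[GS1]{GS1} Z. Guo and J. Shen. Scattering below the ground state for the 2D non-linear Schr\"odinger and Klein-Gordon equations revisited. arXiv:1906.01804.

\bibitem[GS2]{GS2} Z. Guo and J. Shen. Scattering for the quadratic Klein-Gordon equations. arXiv:1906.01809.

\bibitem[HR]{HR} J. Holmer and S. Roudenko. A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation. Comm. Math. Phys. \textbf{282} (2008), 435--467.

\bibitem[IMN]{IMN} S. Ibrahim, N. Masmoudi and K. Nakanishi. Scattering threshold for the focusing nonlinear Klein-Gordon equation. Anal. PDE \textbf{4} (2011), 405--460.

\bibitem[KMM]{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz. Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes. J. Eur. Math. Soc. \textbf{24} (2022). arXiv:1903.12460.

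\bibitem[Ma]{Ma} Z. Ma. Scattering norm estimate near the threshold for the energy-subcritical NLS. arXiv:2509.01505.

\bibitem[NS1]{NS} K. Nakanishi and W. Schlag. Global dynamics above the ground state energy for the focusing nonlinear Klein-Gordon equation. J. Differential Equations \textbf{250} (2011), 2299--2333. Statement numbers refer to arXiv:1005.4894.

\bibitem[NS2]{NSnls} K. Nakanishi and W. Schlag. Global dynamics above the ground state energy for the cubic NLS equation in 3D. Calc. Var. Partial Differential Equations \textbf{44} (2012), 1--45.

\bibitem[NS3]{NSbook} K. Nakanishi and W. Schlag. \emph{Invariant manifolds and dispersive Hamiltonian evolution equations}. Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2011.

\bibitem[OT]{OT} T. Ogawa and Y. Tsutsumi. Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation. J. Differential Equations \textbf{92} (1991), 317--330.

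\bibitem[PS]{PS} L. E. Payne and D. H. Sattinger. Saddle points and instability of nonlinear hyperbolic equations. Israel J. Math. \textbf{22} (1975), 273--303.

\bibitem[St]{Strauss} W. A. Strauss. Existence of solitary waves in higher dimensions. Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem[We]{Weinstein} M. I. Weinstein. Nonlinear Schr\"odinger equations and sharp interpolation estimates. Comm. Math. Phys. \textbf{87} (1983), 567--576.

\end{thebibliography}

\end{document}
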